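\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\BMA}{\mathrm{BMA}}

\begin{document}

\title{Optimal attacks with a bounded quantum memory on continuous-variable
quantum key distribution using coherent states and reverse reconciliation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much an eavesdropper can learn in coherent-state quantum key
distribution with reverse reconciliation when she can store only a given
number of qubits per pulse. Her attack may be non-Gaussian and may act jointly
on any number of pulses. For both homodyne and heterodyne detection, her
largest information is an explicit maximum over two real variables. It is
attained by a partial measurement of a clone-anticlone pair followed by data
compression. Without memory, the Bell-measurement attack of Namiki, Koashi,
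and Imoto is exactly optimal. For homodyne detection, the Holevo bound is
reached only when the memory is as large as the entropy of the state shared by
the legitimate parties. Nevertheless, at high loss a memory of the order of
the line transmission removes the whole key.
\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) gives two distant parties, Alice and Bob, a key
whose secrecy rests on the physical limits of an eavesdropper, Eve
\cite{Gisin}. In the simplest continuous-variable (CV) protocols Alice sends
coherent states with a Gaussian modulation. Bob measures either one randomly
chosen quadrature (homodyne detection) \cite{GG} or both quadratures
(heterodyne detection) \cite{Weedbrook}. In reverse reconciliation (RR) the
key is made from Bob's data.

The strongest attacks need a quantum memory. If the memory is unlimited, Eve's
information is the Holevo quantity of a Gaussian state \cite{Collective}. If
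she can wait for Bob's basis but must then measure, the bound of
Ref.~\cite{GC} applies to the homodyne protocol. Namiki, Koashi, and Imoto
\cite{NKI} found an attack which needs no memory. Eve runs a Gaussian cloning
machine and at once performs a Bell measurement on the clone and the anticlone
that she keeps. They showed that this \textit{Bell measurement attack} (BMA)
is nearly as harmful as the best individual attack at high loss, but not that
it is the best attack without memory. It was later found to be optimal among
Gaussian individual attacks on the heterodyne protocol \cite{LG,Sudjana}.

Less is known between these extremes. Bounded-storage proofs usually estimate
Eve's classical information and then charge one secret bit for each stored
qubit \cite{Damgard}; see Ref.~\cite{Furrer} for two-party CV protocols.
Optimal memoryless attacks on qubit protocols were studied in
Ref.~\cite{Bocquet}. Closest to our problem, Hosseinidehaj, Walk, and Ralph
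\cite{HWR} optimized a family of Gaussian attacks on the heterodyne protocol,
in which Eve measures part of her light and stores the rest in a lossy memory.
They named memories of bounded size, and other protocols, as further problems.

The difficulty is that a memory bound is not a Gaussian constraint, so the
extremality argument of Ref.~\cite{Collective} does not apply. Questions of a
similar kind have recently been settled. The entropy photon-number inequality
was proved in Ref.~\cite{EPnI}, and Gaussian decompositions were shown to
attain the entanglement of formation \cite{Adesso,GA}. We adapt the method of
Refs.~\cite{EPnI,GA} to a receiver who chooses his measurement at random.

In this paper, we find Eve's largest information for every size of her memory,
with no other restriction on the attack. The result is the Theorem of
Sec.~\ref{sec:opt}. It gives a concave curve which starts at BMA and ends at
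the Holevo bound. For the homodyne protocol we also find the initial slope of
the curve, the memory at which it saturates, and its form at high loss.

\section{Eve's strategy}\label{sec:eve}

We use natural logarithms and shot-noise units, in which the vacuum has unit
variance. Alice's modulation of variance $V_A$ is equivalent to preparing a
two-mode squeezed vacuum of variance $V=V_A+1$, sending one mode, and
heterodyning the other mode $A$. Bob receives the mode $B$. For a state $\rho$
of $n$ such pairs we define the moment matrix
\begin{equation}
\Gamma_\rho=\frac1{2n}\sum_{j=1}^n
\begin{pmatrix}
\langle x_{A_j}^2+p_{A_j}^2\rangle&\langle x_{A_j}x_{B_j}-p_{A_j}p_{B_j}\rangle\\
\langle x_{A_j}x_{B_j}-p_{A_j}p_{B_j}\rangle&\langle x_{B_j}^2+p_{B_j}^2\rangle
\end{pmatrix}.
\end{equation}
A channel with transmission $\eta$ and excess noise $\delta$ gives
$\Gamma_\rho=\Gamma$, where
\begin{equation}
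\Gamma=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad
a=V,\quad b=1+\delta+\eta V_A,\quad c=\sqrt{\eta(V^2-1)} .
\end{equation}
We assume $V_A>0$, $0<\eta\le1$, and $0<\delta<2\eta$. For $\delta\ge2\eta$ an
intercept-resend attack is possible.

An \textit{attack with memory $q$} is any operation on $n$ pulses with two
properties. It delivers $n$ modes to Bob with $\Gamma_\rho=\Gamma$. Before any
public announcement, it leaves Eve with a classical record $Z$ of unlimited
size and a quantum system $M$ of dimension at most $e^{nq}$. Thus she stores
$q/\ln2$ qubits per pulse.

We now describe the attacks which will turn out to be optimal. Let
$\tau(\Gamma')$ be the centered two-mode Gaussian state with position
covariance $\Gamma'$, with the same momentum covariance except for the sign of
the off-diagonal entry, and with no position-momentum correlation. The
physical matrices are
\begin{equation}
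\Gamma'=\Gamma(u,v,r)=S_r\begin{pmatrix}u&0\\0&v\end{pmatrix}S_r,\qquad
S_r=\begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix},\qquad u,v\ge1 .
\end{equation}
Their determinant is $uv$ and their diagonal entries are
\begin{equation}
a'=u+(u+v)\sinh^2r,\qquad b'=v+(u+v)\sinh^2r .
\end{equation}
The state is faithful, i.e., has no zero eigenvalue, exactly when $u,v>1$. Its
entropy is
\begin{equation}
s(\Gamma')=g(u)+g(v),\qquad
g(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2 .
\end{equation}
In particular $\Gamma=\Gamma(\nu_1,\nu_2,r_0)$, where $\nu_1-\nu_2=a-b$,
$\nu_1\nu_2=ab-c^2$, and $\tanh2r_0=2c/(a+b)$. Both $\nu_1$ and $\nu_2$ exceed
one, because
\begin{equation}\label{nu}
(\nu_1+1)(\nu_2-1)=(V+1)\delta,\qquad
(\nu_1-1)(\nu_2+1)=V_A(2-2\eta+\delta).
\end{equation}

Suppose that Eve replaces the channel with the amplifier and beam splitter of
Ref.~\cite{NKI}. Her clone and anticlone then purify $\tau(\Gamma)$. If
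$\Gamma'\le\Gamma$, the state $\tau(\Gamma)$ is a Gaussian mixture of displaced
copies of $\tau(\Gamma')$. Consider the extension in which $Z$ records the
displacement and a system $M_0$ holds a fixed purification of $\tau(\Gamma')$.
Every extension of a state can be produced from its purification, so Eve can
produce this one by an operation on her two modes. We call it the
\textit{partial measurement attack}. It reproduces the channel exactly, and
$M_0$ consists of two thermal modes of total entropy $s(\Gamma')$, whatever
the value of $Z$.

Let us solve the condition $\Gamma'\le\Gamma$. It is equivalent to
$\Gamma(\nu_1,\nu_2,r_0-r)-\Gamma(u,v,0)\ge0$, and the determinant of this
difference is
\begin{equation}
(\nu_1-u)(\nu_2-v)-(\nu_1+\nu_2)(u+v)\sinh^2(r_0-r).
\end{equation}
The condition also implies $uv\le\nu_1\nu_2$. Hence it holds exactly when
$u\le\nu_1$, $v\le\nu_2$, and this determinant is nonnegative. For given $u$
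and $v$, the allowed $r$ of smallest modulus is
\begin{equation}\label{r}
r(u,v)=\max\left\{0,\ r_0-\sinh^{-1}
\sqrt{\frac{(\nu_1-u)(\nu_2-v)}{(\nu_1+\nu_2)(u+v)}}\right\}.
\end{equation}

\section{Reverse reconciliation protocol and conditional entropies}

Let $Y$ be the string of Bob's results and $\Theta$ the string of his bases.
The bases are independent and uniform for homodyne detection, and $\Theta$ is
trivial for heterodyne detection. We write $h(Y|M)=h(Y)-I(Y:M)$, where $h$ is
the differential entropy and $I$ is the Holevo information. Classical
conditions are averaged. If the attack is repeated independently on blocks of
$n$ pulses, RR gives the asymptotic key rate \cite{DW}
\begin{equation}\label{rate}
K=\frac1n\left[h(Y|ZM\Theta)-h(Y|\alpha\Theta)\right],
\end{equation}
where $\alpha$ is the string of Alice's amplitudes. Gaussian variables have
the largest entropy for given second moments. Thus $h(Y|\Theta)\le nh_0$ and
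$h(Y|\alpha\Theta)\le n(h_0-I_{AB})$, with equality for the Gaussian channel,
where
\begin{equation}
\begin{array}{lll}
h_0=\frac12\ln(2\pi eb),&\quad I_{AB}=\frac12\ln\dfrac b{1+\delta}
&\quad\text{(homodyne)},\\[2mm]
h_0=\ln[2\pi e(b+1)],&\quad I_{AB}=\ln\dfrac{b+1}{2+\delta}
&\quad\text{(heterodyne)}.
\end{array}
\end{equation}
The problem is therefore to minimize $h(Y|ZM\Theta)$.

If the state of $ABM$ is pure, Bob's measurement leaves $AM$ in a pure state.
Hence
\begin{equation}\label{pure}
h(Y|M)=S(YA)-S(AB),\qquad S(YA)\equiv h(Y)+\int p(y)S(\rho_{A|y})\,dy .
\end{equation}
For $\tau(\Gamma')$ we denote $S(YA)$ by $\Sigma(\Gamma')$. Gaussian
conditioning gives
\begin{equation}\label{Sigma}
\begin{array}{lll}
\Sigma=\frac12\ln(2\pi eb')+g(\nu'),&\quad \nu'=\sqrt{uv\,a'/b'}
&\quad\text{(homodyne)},\\[2mm]
\Sigma=\ln[2\pi e(b'+1)]+g(\nu'),&\quad \nu'=1+\dfrac{(u-1)(v+1)}{b'+1}
&\quad\text{(heterodyne)}.
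\end{array}
\end{equation}

To compare general states with Gaussian ones we use the relative entropy
$D(\rho\|\tau)=\Tr\rho(\ln\rho-\ln\tau)$. Let $\Phi_\vartheta$ be the channel
which amplifies each mode $A_j$ by a quantum-limited amplifier of gain
$1+\epsilon$ and measures the modes $B_j$ in the bases $\vartheta$. The
amplifier is only a mathematical device. Let $\Sigma_\epsilon(\Gamma')$ be the
output entropy for one pair in the state $\tau(\Gamma')$, so that
$\Sigma_0=\Sigma$. For a faithful $\tau=\tau(\Gamma')^{\otimes n}$ and any
$\rho$ of finite energy,
\begin{align}
D(\rho\|\tau)&=ns(\Gamma')-S(\rho)
+n\tr[\nabla s\,(\Gamma_\rho-\Gamma')],\label{D1}\\
\mathbb E_\vartheta D(\Phi_\vartheta\rho\|\Phi_\vartheta\tau)
&=n\Sigma_\epsilon(\Gamma')-\mathbb E_\vartheta S(\Phi_\vartheta\rho)
+n\tr[\nabla\Sigma_\epsilon\,(\Gamma_\rho-\Gamma')],\label{D2}
\end{align}
where the gradients are $2\times2$ matrices evaluated at $\Gamma'$. Indeed,
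$\ln\tau$ and
$\mathbb E_\vartheta\Phi_\vartheta^\dagger(\ln\Phi_\vartheta\tau)$ are sums of
identical quadratic forms of the $n$ pairs, up to constants. These forms are
invariant under opposite $\pi/2$ rotations of $A$ and $B$ and under the
reversal of both momenta. Their means thus depend on $\rho$ only through
$\Gamma_\rho$. The coefficients are the gradients, because the relative
entropies have a minimum at $\rho=\tau$.

We need the following inequality, in which $\tau_d$ is $\tau$ displaced by the
phase-space vector $d$.

\medskip\noindent\textbf{Proposition.} \textit{Let $\tau$ be a faithful
centered Gaussian state of finitely many modes. Let $\Phi_1,\dots,\Phi_k$ be
Gaussian channels without added displacement, each possibly followed by
homodyne detection of some output modes, and let $\lambda_i>0$. If
\begin{equation}\label{hyp}
\sum_i\lambda_iD(\Phi_i\tau_d\|\Phi_i\tau)<D(\tau_d\|\tau)
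\qquad\text{for all }d\neq0,
\end{equation}
then $\sum_i\lambda_iD(\Phi_i\rho\|\Phi_i\tau)\le D(\rho\|\tau)$ for every
state $\rho$ of finite energy.}\medskip

Gao and Adesso \cite{GA} proved this for one channel consisting of a Gaussian
unitary and a partial trace. We need several channels, since for homodyne
detection we will know Eq.~(\ref{hyp}) only on the average over Bob's bases.
The proof is given in the Appendices. Its strategy is that of
Refs.~\cite{EPnI,GA}.

\section{Partial measurement and optimal attacks}

In this section, we first optimize the partial measurement attack and then
prove that no other attack is better. After that we examine the case without
memory and the shape of the curve.

\subsection{Partial measurement attack}\label{sec:pma}

By Eq.~(\ref{pure}), this attack gives
$h(Y|ZM_0\Theta)=\Sigma(\Gamma')-s(\Gamma')$ per pulse. At fixed $u$ and $v$,
the entries $a'$ and $b'$ grow with $|r|$ by equal amounts, and
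\begin{equation}
\frac{d\Sigma}{db'}=\frac1{2b'}\left[1-\nu'g'(\nu')
\left(1-\frac{uv}{\nu'^2}\right)\right]\quad\text{(homodyne)},\qquad
\frac{d\Sigma}{db'}=\frac{1-(\nu'-1)g'(\nu')}{b'+1}\quad\text{(heterodyne)}.
\end{equation}
Both are nonnegative, because $g'(\nu)=\tanh^{-1}(1/\nu)\le\nu/(\nu^2-1)$ and
$uv\ge1$. Eve should therefore choose $r=r(u,v)$. With this choice her
information $h_0-\Sigma+s$ is
\begin{equation}\label{Iuv}
I(u,v)=g(u)+g(v)-g(\nu')+
\begin{cases}\frac12\ln(b/b')&\text{(homodyne)},\\[1mm]
\ln[(b+1)/(b'+1)]&\text{(heterodyne)}.\end{cases}
\end{equation}
We define
\begin{equation}\label{IE}
I_E(q)=\max\left\{I(u,v):\ 1\le u\le\nu_1,\ \ 1\le v\le\nu_2,\ \
g(u)+g(v)\le q\right\}.
\end{equation}
Equivalently, $h_0-I_E(q)$ is the minimum of $\Sigma(\Gamma')-s(\Gamma')$ over
physical $\Gamma'\le\Gamma$ with $s(\Gamma')\le q$.

If $s(\Gamma')<q$, Eve can fit $n$ copies of $M_0$ into her memory by
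Schumacher compression \cite{Schumacher}. She tests whether they lie in the
typical subspace, whose dimension is below $e^{nq}$ for large $n$. She adds
the answer to $Z$ and discards the modes if the test fails. A binary
projective test lowers a Holevo information by at most $\ln2$. The discarded
branch carries at most its probability times its entropy. This is bounded by
the contribution of the atypical eigenvalues to the entropy of
$M_0^{\otimes n}$, which is $o(n)$ by the law of large numbers. So Eve loses
only $o(n)$. Since $I(u,v)$ is continuous, she approaches $I_E(q)$ for every
$q>0$. For $q=0$ the system $M_0$ is trivial and no compression is needed.

\subsection{Optimal attack with a bounded memory}\label{sec:opt}

\noindent\textbf{Theorem.} \textit{For homodyne or heterodyne detection, for
every $n$, and for every attack with memory $q\ge0$,
\begin{equation}\label{main}
h(Y|ZM\Theta)\ge n[h_0-I_E(q)].
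\end{equation}
The partial measurement attack approaches this bound per pulse as
$n\to\infty$. Hence Eve's largest information per pulse is $I_E(q)$, and the
worst-case rate (\ref{rate}) is $K(q)=I_{AB}-I_E(q)$.}\medskip

It remains to prove Eq.~(\ref{main}). We use the memory bound only in the
weaker form $S(M|Z)\le nq$.

For each value of $Z$, purify the state of $A^nB^nM$, measure the purifying
system in a basis, and add the result to $Z$. This increases neither
$h(Y|ZM\Theta)$ nor $S(M|Z)$. We may thus assume that $A^nB^nM$ is pure for
each $Z=z$. Let $\rho_z$ be its marginal on $A^nB^n$ and put
$q'=\mathbb E_zS(\rho_z)/n$. Then $q'\le q$ and
$\mathbb E_z\Gamma_{\rho_z}=\Gamma$. Averaging Eq.~(\ref{D1}) with
$\Gamma'=\Gamma$ also gives $q'\le s(\Gamma)$. By Eq.~(\ref{pure}),
\begin{equation}\label{hS}
h(Y|ZM\Theta)=S(YA^n|Z\Theta)-nq' .
\end{equation}

We next choose a Gaussian reference state. For $\epsilon>0$, minimize
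\begin{equation}
\Sigma_\epsilon(\Gamma')-\epsilon\ln\det(\Gamma+\epsilon\openone-\Gamma')
-\epsilon\ln[s(\Gamma')-q'+\epsilon]
\end{equation}
over physical $\Gamma'$ with $\Gamma'<\Gamma+\epsilon\openone$ and
$s(\Gamma')>q'-\epsilon$. This set is bounded and contains $\Gamma$, and the
function diverges where either strict inequality fails. So there is a
minimizer $\Gamma_\epsilon$. After the amplifier, the conditional state of $A$
has symplectic eigenvalue at least $1+2\epsilon$, so $\Sigma_\epsilon$ is
smooth. In contrast, $s$ has infinite slope at $u=1$ and at $v=1$. Hence
$\tau(\Gamma_\epsilon)$ is faithful and the minimum is a stationary point:
\begin{equation}\label{KKT}
\mu\nabla s-\nabla\Sigma_\epsilon=H,\qquad
H=\epsilon(\Gamma+\epsilon\openone-\Gamma_\epsilon)^{-1}>0,\qquad
\mu=\frac\epsilon{s(\Gamma_\epsilon)-q'+\epsilon}>0 .
\end{equation}
Put $\tau=\tau(\Gamma_\epsilon)^{\otimes n}$. Equations (\ref{D1}),
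(\ref{D2}), and (\ref{KKT}) give
\begin{equation}\label{gap}
\frac1n\left[\mu D(\rho\|\tau)
-\mathbb E_\vartheta D(\Phi_\vartheta\rho\|\Phi_\vartheta\tau)\right]
=\frac{\mathbb E_\vartheta S(\Phi_\vartheta\rho)}n
-\Sigma_\epsilon(\Gamma_\epsilon)
-\mu\left[\frac{S(\rho)}n-s(\Gamma_\epsilon)\right]
+\tr[H(\Gamma_\rho-\Gamma_\epsilon)] .
\end{equation}
For $\rho=\tau_d$ with $d\ne0$, the entropy terms cancel and
$\Gamma_\rho-\Gamma_\epsilon$ is nonzero and positive semidefinite. The
right-hand side is then positive. This is Eq.~(\ref{hyp}) with
$\lambda_\vartheta=\Pr(\vartheta)/\mu$. By the Proposition, Eq.~(\ref{gap}) is
nonnegative for every $\rho$ of finite energy.

We apply this to $\rho_z$ and average over $z$. Since
$\mu[s(\Gamma_\epsilon)-q']\le\epsilon$ and
$\tr[H(\Gamma-\Gamma_\epsilon)]\le2\epsilon$, we obtain
\begin{equation}
\frac1n\mathbb E_z\mathbb E_\vartheta S(\Phi_\vartheta\rho_z)
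\ge\Sigma_\epsilon(\Gamma_\epsilon)-3\epsilon .
\end{equation}
By the Araki-Lieb inequality, the amplifiers raise the entropy of $A^n$ by at
most the entropy of their idler modes. These modes have mean quadrature
variance $1+\epsilon(a+1)$. Therefore
\begin{equation}
\frac1nS(YA^n|Z\Theta)\ge\Sigma_\epsilon(\Gamma_\epsilon)-3\epsilon
-g\big(1+\epsilon(a+1)\big).
\end{equation}
Let $\epsilon\to0$ along a sequence on which $\Gamma_\epsilon$ converges. The
limit $\Gamma_0$ satisfies $\Gamma_0\le\Gamma$ and $s(\Gamma_0)\ge q'$, and the
right-hand side tends to $\Sigma(\Gamma_0)$. By lowering $u$ and $v$ we find
$\Gamma'\le\Gamma_0$ with $s(\Gamma')=q'$. Concavity of the entropy gives
$\Sigma(\Gamma')\le\Sigma(\Gamma_0)$, because $\tau(\Gamma_0)$ is a mixture of
displaced copies of $\tau(\Gamma')$. Equation (\ref{hS}) now yields
\begin{equation}
\frac1nh(Y|ZM\Theta)\ge\Sigma(\Gamma')-s(\Gamma')\ge h_0-I_E(q),
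\end{equation}
which proves the Theorem.

A random choice between two uncompressed partial measurement attacks, recorded
in $Z$, averages both $S(M|Z)$ and Eve's information. It also obeys
Eq.~(\ref{main}). Thus $I_E(q)$ is concave.

\subsection{Bell measurement attack without memory}

For $q=0$ we have $u=v=\nu'=1$. Then $\tau(\Gamma')$ is the two-mode squeezed
vacuum of smallest variance $b'$ that satisfies $\Gamma'\le\Gamma$. Write
$b'=(V\cosh2t+1)/(V+\cosh2t)$, which increases from $1$ to $V$ with $t\ge0$.
The Schur complement of $\Gamma-\Gamma'$ is
\begin{equation}
b-b'-\frac{(c-\sqrt{b'^2-1})^2}{V-b'}=\delta-2(\sqrt\eta\cosh t-\sinh t)^2 .
\end{equation}
It first becomes nonnegative at
$\sinh t=(\eta-\delta/2)/[\sqrt{\delta/2}+\sqrt{\eta(1-\eta+\delta/2)}]$. At
this point $b'$ equals
\begin{equation}\label{VBMA}
V_\BMA=1+\frac{V_A(2\eta-\delta)^2}
{(V_A+2)\left[\sqrt\delta+\sqrt{\eta(2-2\eta+\delta)}\right]^2+(2\eta-\delta)^2}.
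\end{equation}
Expanding the square shows that this is the conditional variance
$V_{B|E}(\pi/4)$ of BMA in Ref.~\cite{NKI}. For homodyne detection the Theorem
gives
\begin{equation}
I_E(0)=\frac12\ln\frac b{V_\BMA},\qquad K(0)=\frac12\ln\frac{V_\BMA}{1+\delta}.
\end{equation}
Hence BMA is optimal among all attacks without memory. The condition
$V_\BMA>1+\delta$, derived in Ref.~\cite{NKI} for that single attack, is
necessary and sufficient for a positive rate against the whole class. In the
high-modulation limit it reads $\eta>4\delta/(2+\delta)$.

For heterodyne detection $I_E(0)=\ln[(b+1)/(V_\BMA+1)]$. This is the Gaussian
bound of Refs.~\cite{LG,Sudjana}, which therefore holds also for non-Gaussian
and joint measurements. This particular case can alternatively be deduced from
Refs.~\cite{GA,DePalma}.

\subsection{Discussion}

We discuss the homodyne protocol. Let $\chi=I(\nu_1,\nu_2)$ be the Holevo bound
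of Ref.~\cite{Collective}.

We first ask what the first stored qubits are worth. Put $u=1+2n_1$,
$v=1+2n_2$, and $\nu'=1+2n_3$, and let $\bar n=n_1+n_2$ be small. The function
$r(u,v)$ is smooth near $(1,1)$, so $b'=V_\BMA+O(\bar n)$. Equation
(\ref{Sigma}) gives
\begin{equation}
n_3=\frac{n_1}2\left(1+\frac1{V_\BMA}\right)
+\frac{n_2}2\left(1-\frac1{V_\BMA}\right)+O(\bar n^2).
\end{equation}
Up to terms $O(\bar n)$, the memory used is $\bar n\ln(1/\bar n)$ and the gain
$I(u,v)-I_E(0)$ is $(\bar n-n_3)\ln(1/\bar n)$. Their ratio is largest for
$n_1=0$. By concavity,
\begin{equation}\label{slope}
I_E(q)\le I_E(0)+\frac12\left(1+\frac1{V_\BMA}\right)q
\qquad\text{for all }q\ge0,
\end{equation}
and the coefficient is the exact slope at $q=0$. A stored qubit is thus always
worth strictly less than one secret bit.

Next we show that
\begin{equation}\label{sat}
I_E(q)=\chi\quad\text{if and only if}\quad q\ge g(\nu_1)+g(\nu_2).
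\end{equation}
Apply Eqs.~(\ref{D1}) and (\ref{D2}) with $\epsilon=0$ and $n=1$ to displaced
states. Data processing gives $\nabla s-\nabla\Sigma\ge0$ at every faithful
$\Gamma'$. Suppose that this matrix is singular at $\Gamma$, and let
$\tau=\tau(\Gamma)$. Then for some $d\neq0$ neither of Bob's two measurements
decreases $D(\tau_d\|\tau)$. By Petz's theorem on sufficient subalgebras
\cite{Petz}, the operators $\tau_d^{it}\tau^{-it}$ belong both to the algebra
generated by $A$ and $x_B$ and to the one generated by $A$ and $p_B$. So they
act on $A$ alone. Up to a phase they are the displacements by
$d-e^{t\Xi}d$, where $\Xi$ is the invertible phase-space generator of the
Hamiltonian $-\ln\tau$. Hence the nonzero vector $\Xi d$ and its image
$\Xi^2d$ both lie in the phase plane of $A$. This is impossible: since
$c\neq0$, the Hamiltonian contains a nonzero multiple of $x_Ax_B-p_Ap_B$, and
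$\Xi$ gives every nonzero vector of that plane a $B$ component. Thus
$\nabla s-\nabla\Sigma>0$ at $\Gamma$. Integrating along the segment from any
other physical $\Gamma'\le\Gamma$ to $\Gamma$ shows that $s-\Sigma$ is largest
only at $\Gamma$. This proves Eq.~(\ref{sat}).

Previously one could bound Eve's information by $\chi$, or by adding $q$ to
the bound of Ref.~\cite{GC}, which is at least $I_E(0)$. By Eqs.~(\ref{slope})
and (\ref{sat}), $I_E(q)$ lies strictly below both for all
$0<q<g(\nu_1)+g(\nu_2)$.

Finally we consider high loss. Fix $V_A$ and $\xi=\delta/\eta$, and let
$\eta\to0$ with $q=O(\eta)$. Take $u=1$ and $g(v)=q$. Since
$g(v)/(v-1)\to\infty$, we have $v-1=o(\eta)$, whereas $\nu_2-1\sim\xi\eta$ by
Eq.~(\ref{nu}). Both terms of the difference in Eq.~(\ref{r}) are
$O(\sqrt\eta)$, and it follows that $r(1,v)=r(1,1)+o(\sqrt\eta)$. Hence
$b'=V_\BMA+o(\eta)$ and $\nu'^2-1=(v^2-1)\sinh^2r/b'=o(\eta^2)$. This gives
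$I(1,v)=I_E(0)+q+o(\eta)$. Together with Eqs.~(\ref{VBMA}) and (\ref{slope}),
we obtain
\begin{equation}\label{loss}
K(q)=\frac\eta2\left[\frac{V_A}{V_A+2}\left(\sqrt2-\sqrt\xi\right)^2-\xi\right]
-q+o(\eta).
\end{equation}
To leading order, the key disappears when Eve's memory equals the memoryless
key rate. Reference~\cite{NKI} found that at high loss a memory adds little to
an individual attack. Equation (\ref{loss}) shows that a memory which lasts
until the end of the protocol is decisive, even if it holds only $O(\eta)$
qubits per pulse. Reaching the Holevo bound takes much more, since
$g(\nu_1)+g(\nu_2)\to g(V)>0$.

The entropy bound (\ref{main}) holds at every block length. The key rate
derived from it is the asymptotic rate of standard RR, with ideal detectors
and known second moments, against attacks repeated independently on blocks of
arbitrary finite length. We have not proved a composable finite-size statement,
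which would need a bound on the smooth min-entropy.

\section{Summary}

We have found the exact trade-off between Eve's quantum memory and her
information in CV QKD using coherent states and reverse reconciliation. Among
all attacks, including non-Gaussian and joint ones, it is best for her to
measure the clone-anticlone pair partially and to compress what remains.

Without memory this strategy is equivalent to the Bell measurement attack, so
the threshold of that attack is the true threshold for memoryless
eavesdroppers. For homodyne detection, the first stored qubits are each worth
$(1+1/V_\BMA)/2$ bits, and the Holevo bound requires a memory equal to the
entropy of Alice and Bob's state. At high loss, a memory of the order of the
line transmission already removes the key.

\appendix

\section{Interpolation of weighted norms}

We take the idea of the following lemma from Ref.~\cite{EPnI} and claim no
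novelty for it. We include a proof of the form that we use. Let
\begin{equation}
\Lambda(s,t)=\frac{s-t}{\ln s-\ln t},\qquad
\varphi(x)=x\coth x,\qquad f(x)=\frac x{\sinh x},
\end{equation}
so that $\varphi^2-x^2=f^2$. Removable singularities are filled in by
continuity.

\medskip\noindent\textbf{Lemma.} \textit{On each of two countable sets, let
real functions $m>0$, $x$, and $y$ be given, and put
\begin{equation}
w_x^\pm=m[\varphi(x)\pm x],\qquad w_y^\pm=m[\varphi(y)\pm y],\qquad
w_*=m\frac{y\varphi(x)+x\varphi(y)}{x+y}.
\end{equation}
Let $\mathcal E$ be a linear space of sequences on the first set, square
summable with the weights $w_x^\pm,w_y^\pm$ and closed under multiplication by
bounded functions of $(x,y)$. Let $T$ map $\mathcal E$ linearly to sequences
on the second set. If $\sum w|Tz|^2\le\sum w|z|^2$ on $\mathcal E$ for the four
weights $w=w_x^\pm,w_y^\pm$, then the same holds for $w=w_*$.}\medskip

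We use standard facts on functions on $(0,\infty)$ \cite{SSV}. A complete
Bernstein function has the form
$\beta_0+\beta_1t+\int t(t+\lambda)^{-1}d\nu(\lambda)$, with nonnegative
coefficients and measure. A nonzero function is a Stieltjes function exactly
when its reciprocal is complete Bernstein. A complete Bernstein function
divided by $t$ is a Stieltjes function.

Call a weight \textit{good} if it satisfies the inequality, is $m$ times a
positive function of $(x,y)$, and is at most a constant times the sum of the
four given weights. Positive combinations of good weights are good. So is
$ww'/(w+w')$, because
\begin{equation}
\frac{ww'}{w+w'}|z|^2=\min_{z'+z''=z}\left(w|z'|^2+w'|z''|^2\right)
\end{equation}
and the minimizer is a bounded multiple of $z$. Hence $w\,\psi(w'/w)$ is good
for every nonzero complete Bernstein function $\psi$. Taking
$\psi(t)=\Lambda(1,t)$ and $\psi(t)=t/\Lambda(1,t)$ shows that
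$m=\Lambda(w_x^+,w_x^-)$ and $mf(x)^2=w_x^+w_x^-/m$ are good. So is $mf(y)^2$.

Define $k(t)$ for $0<t\le1$ by $k(f(x)^2)=-\varphi(x)$. We claim that $k'$
extends to a Stieltjes function. With $\zeta=x^2$,
\begin{equation}
-\ln f^2=L(\zeta)\equiv2\sum_{j\ge1}\ln\left(1+\frac\zeta{\pi^2j^2}\right),
\qquad\varphi=1+2\sum_{j\ge1}\frac\zeta{\zeta+\pi^2j^2}.
\end{equation}
The function $L$ maps $(-\pi^2,\infty)$ onto the real line with $L'>0$. In the
upper half-plane $\operatorname{Im}L>0$ and $\operatorname{Im}L'<0$, so $L$ is
injective there. Its image is open and meets the strip
$0<\operatorname{Im}L<2\pi$. No sequence which leaves every compact subset of
the half-plane has images converging inside the strip, as the following list
of cases shows.
\begin{itemize}
\item At a real limit $\zeta>-\pi^2$, $\operatorname{Im}L\to0$.
\item At the limit $\zeta=-\pi^2$, $\operatorname{Re}L\to-\infty$.
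\item At a real limit $\zeta<-\pi^2$, $\liminf\operatorname{Im}L\ge2\pi$.
\item At infinity, $\operatorname{Re}L\to\infty$ if
$\operatorname{Re}\zeta\ge0$, and $\operatorname{Im}L\to\infty$ if
$\operatorname{Re}\zeta<0$.
\end{itemize}
Thus the image contains the strip. Since $\operatorname{Im}\varphi>0$ for
$\operatorname{Im}\zeta>0$, the substitution $\zeta=L^{-1}(-\ln t)$ and
reflection extend $k$ analytically to $\mathbb C\setminus(-\infty,0]$, with
$\operatorname{Im}k>0$ for $\operatorname{Im}t>0$. By the Nevanlinna
representation, $k_1(t)=[k(t)-k(1)]/(t-1)$ is a Stieltjes function. From
$x\varphi'=\varphi-f^2$ and $x(f^2)'=2f^2(1-\varphi)$ we find
\begin{equation}
k'(t)=\frac{\varphi-t}{2t(\varphi-1)}=\frac1{2t}\left[1+\frac1{k_1(t)}\right].
\end{equation}
This is a Stieltjes function, as claimed.

It follows that $w_s=m/k'\big(sf(x)^2+(1-s)f(y)^2\big)$ is good for
$0\le s\le1$, and $w_s\le m/k'(1)$. Harmonic means of finitely many $w_s$ are
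good. By Riemann sums, with dominated convergence on the first set and Fatou's
lemma on the second, so is
\begin{equation}
w_0\equiv\left(\int_0^1\frac{ds}{w_s}\right)^{-1}
=m\frac{f(y)^2-f(x)^2}{\varphi(x)-\varphi(y)}
=m\left[\frac{x^2-y^2}{\varphi(x)-\varphi(y)}-\varphi(x)-\varphi(y)\right],
\end{equation}
where $w_0$ from now on denotes this mean. Completing the square gives
\begin{equation}
w_*|z|^2=\min_{z'}\left[\frac{w_x^++w_y^-}4|z+z'|^2
+\frac{w_x^-+w_y^+}4|z-z'|^2+\frac{w_0}2|z'|^2\right].
\end{equation}
The minimizer $z'$ is $z$ times a function of $(x,y)$ of modulus at most one.
Use this $z'$ on the first set and the trial value $Tz'$ on the second. All
three weights in the bracket are good, and the Lemma follows.

\section{Proof of the Proposition}

We use data processing and lower semicontinuity of $D$. We also use the facts
that a set of states of bounded mean photon number is relatively compact in
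trace norm and that the entropy is continuous on it \cite{OP,Winter}.

\subsection{Preliminaries}

It suffices to treat channels with quantum outputs which end by adding
Gaussian noise to every quadrature. Indeed, follow each $\Phi_i$ by encoding
its classical results as the mean positions of squeezed states of position
variance $t$, and then by adding noise of variance $t$ to all quadratures.
Equation (\ref{hyp}) survives by data processing. Measuring those positions
again gives outputs which converge in trace norm to the original ones as
$t\to0$. Data processing and lower semicontinuity then give the general case.
From now on $\tau_i=\Phi_i\tau$ is a faithful Gaussian state.

For a state $\omega$ with eigenvalues $\omega_k$ we define, in its eigenbasis,
\begin{equation}
\|Q\|_\omega^2=\int_0^1\Tr(\omega^sQ\omega^{1-s}Q^\dagger)\,ds
=\sum_{k,l}\Lambda(\omega_k,\omega_l)|Q_{kl}|^2,\qquad
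\|X\|_{\omega*}^2=\sum_{k,l}\frac{|X_{kl}|^2}{\Lambda(\omega_k,\omega_l)} .
\end{equation}
The second is the dual norm, used for faithful $\omega$. The quantity
$\|Q\|_\omega^2$ is monotone and homogeneous in $\omega$, and it is continuous
in $\omega$ for bounded $Q$. Suppose that states $\alpha_t,\beta_t$ satisfy
$\beta_t\to\omega$ and $(\alpha_t-\beta_t)/t\to X$ in trace norm. Then for
bounded Hermitian $Q$,
\begin{equation}\label{low}
\liminf_{t\to0}\frac{2D(\alpha_t\|\beta_t)}{t^2}\ge2\Tr XQ-\|Q\|_\omega^2 .
\end{equation}
This follows from $D(\alpha\|\beta)\ge t\Tr\alpha Q-\ln\Tr e^{\ln\beta+tQ}$ and
the Dyson expansion
$\Tr e^{\ln\beta+tQ}=1+t\Tr\beta Q+t^2\|Q\|_\beta^2/2+O(t^3)$, whose error is
uniform in $\beta$. For $\bar\omega=(1-s)\alpha+s\beta$ we also have the
identity
\begin{equation}\label{mix}
(1-s)D(\alpha\|\tau)+sD(\beta\|\tau)
=D(\bar\omega\|\tau)+(1-s)D(\alpha\|\bar\omega)+sD(\beta\|\bar\omega).
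\end{equation}

Let $\hat a_j$ be the normal modes of $\tau$, with mean occupations
$\bar n_j>0$. The operators $e\in\{\hat a_j,\hat a_j^\dagger\}$ form a basis of
the linear observables $R$. This basis is orthogonal for each of the squared
norms $\Tr\tau RR^\dagger$, $\Tr\tau R^\dagger R$, and $\|R\|_\tau^2$. Their
values on $e$ are $\ell_e$, $r_e$, and $\Lambda(\ell_e,r_e)$. Here
$(\ell_e,r_e)=(\bar n_j+1,\bar n_j)$ for $\hat a_j$, and the two are exchanged
for $\hat a_j^\dagger$. We use the same notation for each $\tau_i$.

Mode by mode one checks that $2D(\tau_d\|\tau)$ is the maximum of
$2\Tr\tau_dR-\|R\|_\tau^2$ over Hermitian linear $R$. By duality of quadratic
forms in finite dimension, Eq.~(\ref{hyp}) gives a $\kappa>0$ such that
\begin{equation}\label{lin1}
\Big\|\sum_i\lambda_i\Phi_i^\dagger R_i\Big\|_\tau^2
\le(1-\kappa)\sum_i\lambda_i\|R_i\|_{\tau_i}^2
\end{equation}
for all linear $R_i$. The added noise makes the Kadison-Schwarz inequality
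strict on linear observables. After decreasing $\kappa$ we thus also have
\begin{equation}\label{lin2}
\Tr\tau(\Phi_i^\dagger R)^\dagger(\Phi_i^\dagger R)
\le(1-\kappa)\Tr\tau_iR^\dagger R ,
\end{equation}
and likewise for the opposite operator order.

\subsection{A regularized maximizer}

We must show that
$F(\rho)\equiv\sum_i\lambda_iD(\Phi_i\rho\|\tau_i)-D(\rho\|\tau)\le0$. Since
the logarithms of Gaussian states are quadratic,
\begin{equation}\label{F}
F(\rho)=S(\rho)-\sum_i\lambda_iS(\Phi_i\rho)-\Tr\rho\hat H+\text{const},
\end{equation}
where the quadratic form $\hat H$ is positive definite by Eq.~(\ref{hyp}). The
entropy grows only logarithmically with the energy. Hence $F$ is bounded
above, and its superlevel sets have bounded energy. On sets of bounded energy
$F$ is upper semicontinuous.

Put $N=\sum_j\hat a_j^\dagger\hat a_j$, $W=(1+N)^5$, and
$\Phi_i^\epsilon\rho=(1-\epsilon)\Phi_i\rho+\epsilon\tau_i$ for
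$0<\epsilon<1$. Define
\begin{equation}
F_\epsilon(\rho)=\sum_i\lambda_iD(\Phi_i^\epsilon\rho\|\tau_i)-D(\rho\|\tau)
-\epsilon\Tr\rho W .
\end{equation}
By convexity $F_\epsilon\le F-\epsilon\Tr\rho W$, so the superlevel sets of
$F_\epsilon$ have bounded $\Tr\rho W$. The relative entropies are continuous
on such sets. Therefore $F_\epsilon$ has a maximizer, which we denote by
$\rho$. Put $\sigma_i=\Phi_i^\epsilon\rho\ge\epsilon\tau_i$.

The state $\rho$ is faithful. To see this, replace it by
$\bar\omega=(1-s)\rho+s\tau$ and use Eq.~(\ref{mix}). Each output term changes
by $O(s)$, because the output stays above $\epsilon\tau_i$. The penalty also
changes by $O(s)$. The input term $D(\rho\|\tau)$ decreases by at least
$sD(\tau\|\bar\omega)$. If $\rho$ had a kernel, $D(\tau\|\bar\omega)$ would
diverge as $s\to0$, and $F_\epsilon$ would increase.

Let $X$ be a traceless Hermitian matrix with finitely many entries in the
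eigenbasis of $\rho$. For small $t$, the operators $\rho\pm tX$ are states
with finite mean of $W$. Maximality and Eq.~(\ref{mix}) with $s=1/2$ give
\begin{equation}
\sum_\pm\sum_i\lambda_iD(\sigma_i\pm t\Phi_i^\epsilon X\|\sigma_i)
\le\sum_\pm D(\rho\pm tX\|\rho)=t^2\|X\|_{\rho*}^2+o(t^2).
\end{equation}
We bound the left-hand side by Eq.~(\ref{low}) and optimize over $X$. This
gives
\begin{equation}\label{Hess}
\Big\|\sum_i\lambda_i\Phi_i^{\epsilon\dagger}Q_i\Big\|_\rho^2
\le\sum_i\lambda_i\|Q_i\|_{\sigma_i}^2
\end{equation}
for bounded Hermitian $Q_i$ which are centered, i.e., $\Tr\sigma_iQ_i=0$. The
restriction $\Tr X=0$ costs nothing, since the operator on the left is then
centered for $\rho$. The inequality extends to non-Hermitian $Q_i$, because
the squared norms of the Hermitian and anti-Hermitian parts add.

\subsection{Extension to two copies}

Consider operators $Q_i=\sum_eQ_{i,e}\otimes e$ on two copies of the $i$th
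output, with bounded $Q_{i,e}$, and put
\begin{equation}
TQ=\sum_i\lambda_i(\Phi_i^{\epsilon\dagger}\otimes\Phi_i^\dagger)Q_i,\qquad
\|Q\|^2=\sum_i\lambda_i\|Q_i\|_{\sigma_i\otimes\tau_i}^2 .
\end{equation}
We claim that
\begin{equation}\label{two}
\|TQ\|_{\rho\otimes\tau}^2\le(1-\kappa)\|Q\|^2 .
\end{equation}
Let $\omega$ be $\rho$ or $\sigma_i$, with eigenvalues $\omega_k$. Summing over
the Fock states of the second copy shows that the entry $(k,l)$ of the
coefficient of $e$ carries the weight $\Lambda(\omega_k\ell_e,\omega_lr_e)$. Put
\begin{equation}
m=\Lambda(\omega_k,\omega_l)\Lambda(\ell_e,r_e),\qquad
e^{2x}=\omega_k/\omega_l,\qquad e^{2y}=\ell_e/r_e ,
\end{equation}
with an extra factor $\lambda_i$ in $m$ for $\omega=\sigma_i$. Then this weight
is $w_*$. Apart from that factor, the four weights of the Lemma are
\begin{equation}
w_x^+=\omega_k\Lambda(\ell_e,r_e),\quad w_x^-=\omega_l\Lambda(\ell_e,r_e),\quad
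w_y^+=\Lambda(\omega_k,\omega_l)\ell_e,\quad
w_y^-=\Lambda(\omega_k,\omega_l)r_e .
\end{equation}
Each of the four defines a tensor product of two Hilbert norms.

Let the $Q_{i,e}$ be centered. For $w_y^\pm$, apply Eq.~(\ref{lin2}) to the
second copy and Eq.~(\ref{Hess}) to the first. For $w_x^\pm$, apply the
Kadison-Schwarz inequality to the first copy and Eq.~(\ref{lin1}) to the
second. In all four cases $T/\sqrt{1-\kappa}$ is a contraction. It extends by
continuity to all centered coefficient matrices which are square summable with
the weight $\omega_k+\omega_l$. This space is closed under multiplication by
bounded functions of $(x,y)$, because $x=0$ on the diagonal. The Lemma gives
Eq.~(\ref{two}) for centered coefficients.

For $Q_i=\openone\otimes R_i$, Eq.~(\ref{two}) is Eq.~(\ref{lin1}). These two
kinds of operators are mutually orthogonal, and $T$ preserves each kind. Hence
Eq.~(\ref{two}) holds in general.

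\subsection{Variation by a beam splitter}

Let $G=\sum_j(\hat a_j\otimes\hat a_j^\dagger-\hat a_j^\dagger\otimes\hat a_j)$
and $U_t=e^{tG}$. This unitary rotates the two copies of every quadrature into
each other by the angle $t$. Let $G_i$ and $U_{i,t}$ be the corresponding
operators on the $i$th output. Two copies of a Gaussian channel intertwine
these rotations, and $\tau\otimes\tau$ is invariant. Define
\begin{equation}
\Delta=[G,\rho\otimes\tau],\qquad\Delta_i=[G_i,\sigma_i\otimes\tau_i],\qquad
J=\|\Delta\|_{\rho\otimes\tau*}^2,\qquad
J_i=\|\Delta_i\|_{\sigma_i\otimes\tau_i*}^2 .
\end{equation}
Then $\Delta_i=(1-\epsilon)(\Phi_i\otimes\Phi_i)\Delta$. We derive two
inequalities between $J$ and the $J_i$.

Let $\alpha_t=U_t(\rho\otimes\tau)U_t^\dagger$, and let $\rho_t$ be its first
marginal. The chain rule gives
$D(\rho\|\tau)-D(\rho_t\|\tau)=D(\alpha_t\|\rho_t\otimes\tau)$. Since $\tau$ is
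centered, $(\alpha_t-\rho_t\otimes\tau)/t\to\Delta$. By Eq.~(\ref{low}),
\begin{equation}\label{in}
\liminf_{t\to0}\frac2{t^2}\left[D(\rho\|\tau)-D(\rho_t\|\tau)\right]\ge J .
\end{equation}
For the outputs put $\omega=\sigma_i\otimes\tau_i$. The state
$\Phi_i^\epsilon\rho_t$ is the first marginal of
$U_{i,t}\omega U_{i,t}^\dagger$, so the chain rule gives
\begin{equation}\label{out}
D(\sigma_i\|\tau_i)-D(\Phi_i^\epsilon\rho_t\|\tau_i)
\le D(U_{i,t}\omega U_{i,t}^\dagger\|\omega)=\frac{t^2}2J_i+o(t^2).
\end{equation}
To justify the last step, let $N'$ count the photons in the normal modes of
$\tau_i\otimes\tau_i$. Since $\sigma_i\ge\epsilon\tau_i$, we have
$0\le-\ln\omega\le\text{const}\,(1+N')$ as quadratic forms. A Gaussian channel
preserves finiteness of moments, so $\Tr\omega(1+N')^5<\infty$. Moreover $G_i$
commutes with $N'$ and $|G_i|\le N'$. Hence
$(1+N')^{1/2}U_{i,t}\omega^{1/2}$ is twice continuously differentiable in the
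Hilbert-Schmidt norm. So $-\Tr(U_{i,t}\omega U_{i,t}^\dagger\ln\omega)$ is
twice continuously differentiable. It has a minimum at $t=0$, with second
derivative
\begin{equation}
\sum_{k,l}|(G_i)_{kl}|^2(\omega_l-\omega_k)\ln(\omega_l/\omega_k)=J_i<\infty .
\end{equation}

The map $\rho\mapsto\rho_t$ is thermal relaxation for a time $-\ln\cos^2t$. It
lowers the occupation $N_j$ at the rate $(\bar n_j+1)N_j$ and raises it at the
rate $\bar n_j(N_j+1)$. Its generator maps $W$ to $-5N^5+O(N^4)$, which is at
most a constant $C$ depending only on $\tau$. Thus
$\Tr(\rho_t-\rho)W\le Ct^2+o(t^2)$. Combining
$F_\epsilon(\rho_t)\le F_\epsilon(\rho)$ with Eqs.~(\ref{in}) and (\ref{out}),
we obtain the first inequality,
\begin{equation}\label{J1}
J\le\sum_i\lambda_iJ_i+2C\epsilon<\infty .
\end{equation}

For the second one, take $Q$ as in Eq.~(\ref{two}) and put
$R_i=\sum_e\Tr(\tau_iQ_{i,e})\,e$. Then
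\begin{equation}
\sum_i\lambda_i\Tr Q_i\Delta_i=\Tr[(TQ)\Delta]
-\epsilon\Tr\Big[\Big(\openone\otimes\sum_i\lambda_i\Phi_i^\dagger R_i\Big)
\Delta\Big].
\end{equation}
Orthogonal projection and $\sigma_i\ge\epsilon\tau_i$ give
$\|R_i\|_{\tau_i}^2\le\|Q_i\|_{\tau_i\otimes\tau_i}^2
\le\epsilon^{-1}\|Q_i\|_{\sigma_i\otimes\tau_i}^2$. By Eqs.~(\ref{lin1}) and
(\ref{two}) and the Cauchy-Schwarz inequality, the right-hand side has modulus
at most $\sqrt{1-\kappa}\,(1+\sqrt\epsilon)\|Q\|\sqrt J$. The entries of
$\Delta_i$ divided by their weights are
$(G_i)_{kl}\ln(\omega_l/\omega_k)$. They have the form $\sum_eQ_{i,e}\otimes e$,
since each $e$ changes the eigenvalue of $\tau_i$ by a fixed factor. Taking
finite truncations of these coefficient matrices as test operators, we find
\begin{equation}\label{J2}
\sum_i\lambda_iJ_i\le(1-\kappa)(1+\sqrt\epsilon)^2J .
\end{equation}

\subsection{Removal of the regularization}

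The constants $\kappa$ and $C$ do not depend on $\epsilon$, so
Eqs.~(\ref{J1}) and (\ref{J2}) imply $J=O(\epsilon)$. Write $\rho^\epsilon$ for
the maximizer. Since
$F(\rho^\epsilon)\ge F_\epsilon(\tau)=-\epsilon\Tr\tau W$, its energy is
bounded, and along a sequence $\epsilon\to0$ it converges to a state $\rho^0$.
The partial trace of $(\openone\otimes\hat a_j)\Delta$ over the second copy is
$(\bar n_j+1)\hat a_j\rho^\epsilon-\bar n_j\rho^\epsilon\hat a_j$. Its Fock
matrix elements are $O(\sqrt J)$. Hence
\begin{equation}
(\bar n_j+1)\hat a_j\rho^0=\bar n_j\rho^0\hat a_j\qquad\text{for all }j .
\end{equation}
In the Fock basis this recursion and its adjoint fix all entries of $\rho^0$ in
terms of the vacuum entry. Therefore $\rho^0=\tau$.

For any state $\rho'$ with $\Tr\rho'W<\infty$, lower semicontinuity of $D$ and
upper semicontinuity of $F$ now give, along that sequence,
\begin{equation}
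F(\rho')\le\liminf F_\epsilon(\rho')\le\limsup F(\rho^\epsilon)\le F(\tau)=0 .
\end{equation}
A general state of finite energy is the limit of its normalized photon-number
truncations, and every term of Eq.~(\ref{F}) converges along them. This proves
the Proposition.

\end{document}
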